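\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\loc}{\mathrm{loc}}

\title{\bf AN INTEGRAL CRITERION FOR UNIQUENESS\\ IN THE THEORY OF THE BELTRAMI EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an integral condition on a locally integrable majorant $Q$ of the
dilatation under which a degenerate Beltrami equation has a homeomorphic
solution, unique up to a conformal map, through which all solutions factor.
For $Q\in A_2$ the condition is necessary and sufficient, and it reads
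$\int M\s/Q=\infty$ for every singular measure $\s\ne0$, where $M$ is the
Hardy--Littlewood maximal operator. It follows that majorants of finite mean
oscillation give uniqueness. We also show that Lehto's condition does not.
\end{abstract}

\section{Introduction}

The measurable Riemann mapping theorem asserts both existence and uniqueness.
For degenerate Beltrami equations, existence is known under very weak
hypotheses, see \cite{Le}, \cite{GMSV}, \cite{RSY1}, \cite{RSY2}, and
Ryazanov, Srebro and Yakubov \cite{RSY} derived the principal existence
theorems from a single divergence condition of Lehto type. Uniqueness has been
known only under stronger hypotheses, see \cite{Da}, \cite{IM}, \cite{AIM}.
Our aim is to find the condition that governs it. It turns out to be Lehto's
condition with points replaced by arbitrary singular measures. Sections 2 and
3 study this condition, Section 4 proves that it is sufficient, and Section 5
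proves that it is necessary for Muckenhoupt majorants. Earlier work is
discussed in Section 6.

Let $D\subset\C$ be a domain and let $\mu$ be measurable with $|\mu|<1$ a.e.\
in $D$. We consider the {\bf Beltrami equation} and its {\bf dilatation},
\begin{equation}\label{B}
f_{\bar z}=\mu f_z,\qquad K_\mu=\frac{1+|\mu|}{1-|\mu|}.
\end{equation}
A {\bf majorant} is a function $Q\in L^1_\loc(D)$ with $Q\ge1$, and we always
assume $K_\mu\le Q$. A {\bf solution} is a map $g\in W^{1,1}_\loc(D)$ which
satisfies \eqref{B} a.e.\ and whose Jacobian $J_g$ is locally integrable. Then
$|Dg|^2\le QJ_g$. Every ACL homeomorphism $f$ satisfying \eqref{B} is a
solution in this sense and is differentiable a.e., see \cite[Section 1]{RSY}.
By \cite{HK}, its inverse lies in $W^{1,2}_\loc$, and $Df^{-1}=0$ a.e.\ where
$J_{f^{-1}}=0$. In particular $f^{-1}$ has {\bf property (N)}, i.e., it maps
null sets to null sets, and $J_f>0$ a.e. Two homeomorphic solutions are
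{\bf equivalent} if $f_2\circ f_1^{-1}$ is conformal.

We write $|E|$ for area, $Q(E)=\int_EQ$ and $Q_E=Q(E)/|E|$. Disks are open,
and $tB$ is the concentric dilate of a disk or square $B$. Squares have sides
parallel to the axes.

Let $q_z(r)$ be the mean of $Q$ over the circle of radius $r$ about $z$.
{\bf Lehto's condition} is
\begin{equation}\label{L}
\int_0\frac{dr}{r\,q_z(r)}=\infty\qquad\text{for all }z\in D.
\end{equation}
It implies that \eqref{B} has a homeomorphic solution
\cite[Theorem 1.14]{RSY}.

By a {\bf singular measure} we mean a nonzero finite positive Borel measure
$\s$ with compact support in $D$ which is singular with respect to area. For
small $\delta>0$ put
\[
M\s(z)=\sup_{B\ni z}\frac{\s(B)}{|B|},\qquad
M_Q\s(z)=\sup_{B\ni z}\frac{\s(B)}{Q(2B)},
\]
where $B$ runs over the disks of radius at most $\delta$ which meet the
support of $\s$, and $\sup\emptyset=0$. Our condition is
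\begin{equation}\label{U}
\int_DM_Q\s\,dx\,dy=\infty\qquad\text{for every singular measure }\s .
\end{equation}
It does not depend on $\delta$, because $Q\ge1$. For the Dirac mass at $z$ it
becomes Lehto's condition with means over disks:
\begin{equation}\label{Ld}
\int_0\frac{dr}{r\,Q_{B(z,r)}}=\infty .
\end{equation}

\begin{theorem}\label{suff}
Let the majorant $Q$ satisfy \eqref{U} and let $K_\mu\le Q$. Then \eqref{B}
has a homeomorphic solution. Every homeomorphic solution $f$ has property
(N), and every solution is a.e.\ equal to $h\circ f$ with $h$ holomorphic. In
particular, all homeomorphic solutions are equivalent.
\end{theorem}

A weight on $\C$ belongs to the {\bf Muckenhoupt class} $A_2$ if
$Q_B\,(1/Q)_B$ is bounded over all disks. Examples are the functions $Q\ge1$
in BMO and the function $1+|z|^{-\alpha}$ with $0<\alpha<2$. In this class the
answer is complete.

\begin{theorem}\label{iff}
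Let the majorant $Q$ be the restriction to $D$ of an $A_2$ weight. The
following are equivalent.
\begin{itemize}
\item[(a)] For every $\mu$ with $K_\mu\le Q$, homeomorphic solutions exist and
are all equivalent.
\item[(b)] For every $\mu$ with $K_\mu\le Q$, homeomorphic solutions exist and
all have property (N).
\item[(c)] $\displaystyle\int_D\frac{M\s}{Q}\,dx\,dy=\infty$ for every
singular measure $\s$.
\item[(d)] $Q$ satisfies \eqref{U}.
\end{itemize}
\end{theorem}

These results and their proofs decide the uniqueness question for the
standard existence theorems. Uniqueness holds for majorants of finite mean
oscillation, and for all convex $\Phi$ for which the constraint
$\int\Phi(K_\mu)<\infty$ guarantees existence (Corollaries \ref{cFMO} and
\ref{cPhi}). It fails under \eqref{L}, however slowly the means of $K_\mu$ are
allowed to tend to infinity (Theorem \ref{ex}).

\section{On the maximal integral condition}

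Here we turn \eqref{U} into a covering property of null sets. Neither $Q$ nor
$\s$ is assumed to be doubling.

\begin{lemma}\label{hardy}
Let $1\le Q\in L^1_\loc(\C)$, let $\gamma\ge0$ be measurable, and let $\s$ be
a finite measure such that
\[
\s(B)\le\frac1{|B|}\Big(\int_{6B}\gamma\Big)^2
\]
for all disks of radius at most $\delta$. Then
$\int M_Q\s\le C\int\gamma^2/Q$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix an integer $n$ such that every disk of radius at most $13r$ is covered by
$n$ disks of radius $r/100$ centered in it. Call $B$ {\bf balanced} if
$\s(13B)\le10^5n\,\s(B)$. Let $N(z)$ be the supremum of $\s(B)/Q(6B)$ over
balanced disks $B\ni z$ of radius at most $\delta$.

We first show that $\int M_Q\s\le C\int N$. Let $B$ have radius $r\le\delta$
and $\s(B)>\lambda Q(2B)$. Choose $B_0$ of radius $r/100$, centered in $B$,
with $\s(B_0)\ge\s(B)/n$. If $B_k$ is not balanced, choose $B_{k+1}$ centered
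in $13B_k$, with radius $100$ times smaller and
$\s(B_{k+1})\ge10^5\s(B_k)$. Since $\s$ is finite, we reach a balanced $B_k$.
We have $6B_k\subset2B$ and $B\subset3\cdot100^{k+1}B_k$, and so
$N>10^{5k}\lambda/n$ on $B_k$. By the Vitali covering lemma,
\[
|\{M_Q\s>\lambda\}|\le C\sum_{k\ge0}10^{4k}\,|\{N>10^{5k}\lambda/n\}| .
\]
Integration in $\lambda$ gives the claim.

By monotone convergence it remains to bound
$I=\sum_i|E_i|\,\s(B_i)/Q(6B_i)$ for finitely many balanced disks $B_i$ and
disjoint sets $E_i\subset B_i$. Put
\[
d_i=\Big(\frac{\s(B_i)}{|B_i|}\Big)^{1/2},\qquad
\rho=\sum_i\frac{|E_i|\,d_i}{Q(6B_i)}\,\chi_{6B_i}.
\]
The hypothesis gives $I\le\int\rho\gamma$. Write $j\prec i$ if
$|B_j|\le|B_i|$ and $6B_j$ meets $6B_i$. Then $B_j\subset13B_i$, so on $E_j$
the number $d_j^2$ is at most the maximal function of $\s|_{13B_i}$.
Kolmogorov's inequality yields
\[
\sum_{j\prec i}|E_j|\,d_j\le C\big(|B_i|\,\s(13B_i)\big)^{1/2}\le C|B_i|\,d_i .
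\]
Using $Q(6B_i\cap6B_j)\le Q(6B_j)$, we get
\[
\int\rho^2Q\le2\sum_i\frac{|E_i|\,d_i}{Q(6B_i)}\sum_{j\prec i}|E_j|\,d_j\le CI .
\]
Thus $I^2\le\int\rho^2Q\cdot\int\gamma^2/Q\le CI\int\gamma^2/Q$.
\end{proof}

\begin{lemma}\label{cover}
Let $Q$ satisfy \eqref{U}, let $\gamma\ge0$ with
$\gamma^2/Q\in L^1_\loc(D)$, and let $Z\subset D$ be compact with $|Z|=0$. For
every $\e>0$ there is a finite cover of $Z$ by closed dyadic squares $S$ of
side less than $\e$, with $5S\subset D$, such that
\[
\sum_Sc(S)<\e,\qquad c(S)=\frac1{|S|}\Big(\int_{5S}\gamma\Big)^2 .
\]
\end{lemma}

\begin{proof}
Suppose not, and fix a small dyadic number $\delta<\e$. We use Frostman's
construction. The closed dyadic squares which meet $Z$ and have sides between
$2^{-n}\delta$ and $\delta$ form a finite forest. Give $S$ the capacity
$c(S)$. Every cut covers $Z$ and so has capacity at least $\e$. Hence there is
a flow of total mass $\e$ from the roots to the leaves. Put the mass arriving
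at each leaf at a point of $Z$ in that leaf, and let $\s$ be a weak limit of
these measures as $n\to\infty$. It is carried by $Z$, so it is a singular
measure.

Let $B$ have radius $r\le\delta$. Boundedly many dyadic squares $S$ with side
in $(r/2,r]$ meet $B$, and they satisfy $5S\subset6B$. Therefore
$\s(B)\le C|B|^{-1}(\int_{6B}\gamma)^2$. Set $Q=1$ and $\gamma=0$ outside a
compact neighborhood of $Z$. Lemma \ref{hardy} gives $\int M_Q\s<\infty$,
contrary to \eqref{U}.
\end{proof}

\section{Relation to the conditions of the existence theory}

A compact set $F$ is {\bf porous} if, for some $c>0$, every sufficiently small
disk $B(z,r)$ with $z\in F$ contains a disk of radius $cr$ disjoint from $F$.
Points and circles are porous.

\begin{lemma}\label{point}
(i) If $\s$ is the Dirac mass at $z$ and $\int M_Q\s=\infty$, then \eqref{Ld}
holds at $z$. Moreover, \eqref{Ld} implies that the integral in \eqref{L}
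diverges at $z$.

(ii) If \eqref{Ld} holds at all points of a porous set $F\subset D$, then
$\int M_Q\s=\infty$ whenever $\s(F)>0$.
\end{lemma}

\begin{proof}
Condition \eqref{Ld} means that $\sum_k4^{-k}/Q(B(z,2^{-k}))=\infty$.

(i) We have $M_Q\s(\zeta)\le1/Q(B(z,|\zeta-z|/2))$, which gives the first
assertion. The second follows from the Cauchy--Schwarz inequality
\[
\int_{r/2}^r\frac{ds}{2\pi s\,q_z(s)}\ge\frac{r^2}{4\,Q(B(z,r))}.
\]

(ii) The sets $A_k=\{c2^{-k-1}\le\operatorname{dist}(\cdot,F)\le2^{-k}\}$
have bounded overlap. For large $k$, test $M_Q\s(\zeta)$ with
$B(\zeta,2^{-k})$ and use Fubini's theorem:
\[
\int_{A_k}M_Q\s\ge\int_F\frac{|A_k\cap B(z,2^{-k})|}{Q(B(z,3\cdot2^{-k}))}\,d\s(z).
\]
The numerator is at least $\pi c^24^{-k-1}$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{distr}
Let $F\subset D$ be compact, and let $t(\tau)>0$ be non-decreasing with
$\int^\infty d\tau/(\tau t(\tau))=\infty$. Suppose that, for some $\delta>0$
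and all large $\tau$, the disks $B$ centered in $F$ with radius at most
$2\delta$ and $Q_B>t(\tau)$ cover an area at most $C/\tau$. Then
$\int M_Q\s=\infty$ for every singular measure with $\s(F)>0$.
\end{lemma}

\begin{proof}
The density of $\s$ is infinite $\s$-a.e. So, for large $\lambda$,
$\s$-a.e.\ point of $F$ is the center of a disk $B$ of radius at most $\delta$
with $\s(B)>\lambda|B|$ and $\s(5B)\le\lambda|5B|$. By the Vitali lemma these
disks cover an area at least $2c/\lambda$, where $c=\s(F)/50$. Those with
$Q_{2B}>t(C\lambda/c)$ cover at most $c/\lambda$. Hence
$M_Q\s\ge\lambda/(4t(C\lambda/c))$ on a set of area at least $c/\lambda$.
Integrating the decreasing rearrangement of $M_Q\s$ gives the result.
\end{proof}

The function $Q$ has {\bf finite mean oscillation} at $z$ if the mean of
$|Q-Q_B|$ over $B=B(z,r)$ stays bounded as $r\to0$. The bound may depend on
$z$.

\begin{lemma}\label{fmo}
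If a singular measure $\s$ charges the set of points where $Q$ has finite mean
oscillation, then $\int M_Q\s=\infty$.
\end{lemma}

\begin{proof}
There are a compact set $F$ with $\s(F)>0$ and numbers $n,r_0$ such that the
mean oscillation of $Q$ is at most $n$ on all disks centered in $F$ with
radius at most $r_0$. Let $A(t)$ be the area covered by those of these disks
for which $Q_B\ge t$. We follow the John--Nirenberg argument.

Let $t$ be so large that all such disks have radius less than $r_0/5$. If
$Q_B\ge t+a$, let $B'$ be the largest concentric disk of radius at most $r_0$
with $Q_{B'}\ge t$. Then $Q_{5B'}<t$. Select disjoint disks $B_i'$ so that each
$B'$ lies in some $5B_i'$. If $B\subset5B_i'$ and $Q_B\ge t+a$, then the mean
of $|Q-Q_{5B_i'}|$ over $B$ exceeds $a$. The weak type inequality gives
\[
A(t+a)\le\frac{Cn}a\sum_i|B_i'|\le\frac{Cn}a\,A(t).
\]
With $a=2Cn$ we see that $A$ decays exponentially. So Lemma \ref{distr}
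applies with $t(\tau)=C'\log\tau$.
\end{proof}

\begin{lemma}\label{A2}
If $Q\in A_2$ and $\int M_Q\s<\infty$, then $\int M\s/Q<\infty$.
\end{lemma}

\begin{proof}
The function $M\s$ has bounded support and is dominated by a multiple of the
sum of the maximal functions of finitely many dyadic lattices. Fix one
lattice. For each large $k$ take the maximal squares $S$ with
$\s(S)>8^k|S|$. It suffices to show that $\sum\s(S)(1/Q)_S<\infty$, the sum
being over all these squares.

Since $\s(S)\le4\cdot8^k|S|$, the part $E_S$ of $S$ not covered at level $k+1$
has area at least $|S|/2$. The sets $E_S$ are disjoint. Let $B$ be the disk
concentric with $S$ whose radius is the side of $S$. The $A_2$ condition on
$2B$ gives
\[
\s(S)(1/Q)_S\le C|S|\,\frac{\s(B)}{Q(2B)}\le2C\int_{E_S}M_Q\s .\qedhere
\]
\end{proof}

\section{Sufficient conditions for uniqueness}

\begin{proof}[Proof of Theorem \ref{suff}]
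By Lemma \ref{point}(i), condition \eqref{L} holds, so a homeomorphic solution
exists. Let $f$ be any homeomorphic solution and $g$ any solution. Put
$\gamma=|Df|+|Dg|$. Then $\gamma^2/Q\in L^1_\loc$.

Take smooth maps converging to $g$ with locally summable $W^{1,1}$ errors, and
let $g$ denote their pointwise limit wherever it exists. By Fubini's theorem,
in every family of concentric homothetic ellipses, $f$ and $g$ are absolutely
continuous on almost every member, with derivatives given by $Df$ and $Dg$.

{\it Step 1: null sets.}
Let $Z\subset D$ be a compact null set and take the squares of Lemma
\ref{cover}. About a square $S$ of side $s$ choose a concentric disk $B_S$,
with radius in $(s,2s)$, such that $f$ and $g$ are absolutely continuous on
$\partial B_S$ in the above sense and
$\ell_S:=\int_{\partial B_S}\gamma\le2s^{-1}\int_{5S}\gamma$. These disks
cover $Z$, and
\begin{equation}\label{small}
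\operatorname{diam}f(B_S)\le\ell_S,\qquad
\operatorname{diam}g(\partial B_S)\le\ell_S,\qquad \sum\ell_S^2<4\e .
\end{equation}
Hence $|f(Z)|=0$. By inner regularity, $f$ has property (N).

{\it Step 2: regular points.}
At a.e.\ $z$ the map $f$ is differentiable with $J_f(z)>0$, we have
$Dg(z)=a\,Df(z)$ with $a\in\C$, and
\[
\int_{B(z,r)}\Big(\frac{|g(\zeta)-g(z)-Dg(z)(\zeta-z)|}r+|Dg(\zeta)-Dg(z)|\Big)=o(r^2).
\]
Let $Y$ be the image under $f$ of a Borel set of full measure of such points.
By Step 1, $Y$ has full measure in $f(D)$. Put $h=g\circ f^{-1}$ and regard
$a$ as a function on $Y$. Since $|a|^2J_f=J_g$, we have $a\in L^2_\loc$. Fix a
closed square $R\subset f(D)$ and a lower semicontinuous function
$\rho\in L^2(\C)$, $\rho\ge0$, with $\rho>|a|$ on $Y\cap R$.

For each $w=f(z)\in Y\cap R$ there are arbitrarily small $r$ and Jordan
domains $U$ with
\begin{equation}\label{round}
B(w,r)\subset U\subset B(w,2r),\qquad
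|h-h(w)|\le\tfrac32|a(w)|r+o(r)\le2r\inf_{B(w,r)}\rho\quad\text{on }\partial U .
\end{equation}
Indeed, take for $U$ the image of the ellipse
$\{\zeta:|Df(z)(\zeta-z)|<3r/2\}$. By Fubini's theorem $r$ can be chosen so
that $g$ differs from its linearization by $o(r)$ on the whole boundary of the
ellipse.

{\it Step 3: absolute continuity of $h$.}
For each integer $n$ and each $w\in Y\cap R$ choose $U_w$ and $r_w<1/n$ as in
\eqref{round}. The set
\[
Z=f^{-1}\Big(R\setminus\bigcup_wB(w,r_w/2)\Big)
\]
is compact and null. Cover it as in \eqref{small} with $\e=2^{-n}$. Let
$\psi_n(y)$ be the sum of those $\ell_S$ for which $f(B_S)$ meets the line
$\operatorname{Im}w=y$. Then $\int\psi_n\le\sum\ell_S^2$, so $\psi_n(y)\to0$
for a.e.\ $y$. Fix such a line on which $\rho$ is locally integrable, and a
segment $I=[w_1,w_2]$ of it with endpoints in $Y\cap R$.

The segment is covered by finitely many sets $f(B_S)$ and disks $B(w,r_w)$,
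where each of these disks cuts from the line an interval of length at least
$r_w$. Discarding disks, we may assume that no point lies in more than two of
these intervals. Replace each disk by $U_w$. Then discard the domains which
miss $I$, and discard one at a time those contained in another.

Two intersecting Jordan domains, neither of which contains the other, have
intersecting boundaries. So the union $\Sigma_n$ of the remaining boundaries
is connected. By \eqref{small} and \eqref{round},
\[
\operatorname{diam}h(\Sigma_n)\le\psi_n(y)+8\int_{I_n}\rho ,
\]
where $I_n$ is the $2/n$-neighborhood of $I$ in the line. Fix small disjoint
domains $U_1\ni w_1$ and $U_2\ni w_2$ as in \eqref{round}. The diameters of
the covering domains tend to $0$, so for large $n$ the set $\Sigma_n$ meets
both $\partial U_1$ and $\partial U_2$. Let $n\to\infty$ and then shrink $U_1$
and $U_2$. We obtain
\[
|h(w_1)-h(w_2)|\le8\int_I\rho .
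\]
The same holds on a.e.\ vertical line. Hence $h\in W^{1,2}_\loc(f(D))$.

Up to a null set, $D$ is a countable union of sets on each of which $f$ and
$g$ agree, together with their derivatives, with $C^1$ maps, the first of them
a diffeomorphism. By (N), the images of these sets cover almost all of $f(D)$.
The chain rule gives $h_{\bar w}=0$ a.e. By Weyl's lemma $h$ agrees a.e.\ with
a holomorphic function. Since $f^{-1}$ has property (N), the factorization of
$g$ follows.
\end{proof}

\begin{corollary}\label{cFMO}
The conclusions of Theorem \ref{suff} hold if $Q$ has finite mean oscillation
at every point of $D$. One may allow an exceptional set which is a countable
union of porous sets, provided that \eqref{Ld} holds at its points.
\end{corollary}

\begin{proof}
Every singular measure falls under Lemma \ref{fmo} or Lemma \ref{point}(ii).
\end{proof}

\begin{corollary}\label{cPhi}
Let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing and convex, with
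\begin{equation}\label{Phi}
\int^\infty\log\Phi(t)\,\frac{dt}{t^2}=\infty .
\end{equation}
The conclusions of Theorem \ref{suff} hold whenever
$\Phi(K_\mu)\in L^1_\loc(D)$.
\end{corollary}

\begin{proof}
By convexity, $Q=K_\mu$ is locally integrable. Put
$t(\tau)=\Phi^{-1}(\tau)=\inf\{t:\Phi(t)\ge\tau\}$. By \cite[Section 2]{RSY},
\eqref{Phi} is equivalent to $\int^\infty d\tau/(\tau t(\tau))=\infty$. If
$Q_B>t(\tau)$, then the mean of $\Phi(Q)$ over $B$ is at least $\tau$ by
Jensen's inequality. The weak type inequality now verifies the hypothesis of
Lemma \ref{distr} on every compact set.
\end{proof}

\section{Necessary conditions for uniqueness}

A {\bf thick tree} is a family of disks arranged in generations
$0,1,2,\dots$, starting from a single root. Each disk $\Delta$ has finitely
many disjoint children, contained in $\frac35\Delta$, of total area at least
$c|\Delta|$. Here $c>0$ is fixed. The closure $E_n$ of the union of generation
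$n$ has area $O(2^{-n})$. The {\bf cost} of the tree is the supremum, over its
branches $\Delta_0\supset\Delta_1\supset\dots$, of
\[
\sum_n(1/Q)_{\Delta_n}.
\]
We first show that the failure of (c) produces a tree of finite cost. We then
show that on such a tree a conformal structure can be hidden in the null set
$\bigcap E_n$.

\begin{lemma}\label{tree}
If $Q\in A_2$ and $\int M\s/Q<\infty$ for some singular measure $\s$, then
there is a thick tree of finite cost compactly contained in $D$.
\end{lemma}

\begin{proof}
Put $W=1/Q$. We use three standard properties of $A_2$ weights
\cite[Chapter V]{St}. The weight $W$ is doubling. It satisfies a reverse
H\"older inequality with an exponent $p>1$. Finally, $W(E)\ge c_0W(S)$
whenever $E$ is a subset of a square $S$ with $|E|\ge|S|/2$.

For a half-open dyadic square $S$ let $M_S$ be the dyadic maximal operator in
$S$, and put
\[
V(S)=\inf_\nu\int_S(M_S\nu)\,W ,
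\]
where $\nu$ runs over the singular probability measures on $S$. By hypothesis
$V$ is finite on all small squares charged by $\s$. Let $V(S)<\infty$.

Suppose that disjoint dyadic subsquares $S_j$, with union $E$, satisfy
$V(S_j)\le V(S)-tW_S$, where $t>0$. Take nearly optimal measures $\nu_j$ for
them and put $\nu=\sum|S_j|\nu_j/|E|$. Then
\[
|E|\,M_S\nu\le M_S\chi_E+\sum_j|S_j|\,\chi_{S_j}M_{S_j}\nu_j .
\]
The H\"older and reverse H\"older inequalities and the maximal theorem give
\[
V(S)\le C(|S|/|E|)^{1/p}W_S+V(S)-tW_S .
\]
Thus
\begin{equation}\label{tail}
|E|\le Ct^{-p}|S| .
\end{equation}

Now take $\nu$ optimal for $S$ up to $c_0W_S/2$. Let $S_j$ be the maximal
dyadic subsquares with $\nu(S_j)>2|S_j|/|S|$. They cover at most half of $S$
and satisfy $\nu(S_j)\le8|S_j|/|S|$. They carry all of $\nu$, because $\nu$ is
singular. Since $M_S\nu\ge1/|S|$,
\[
V(S)+\tfrac12c_0W_S\ge c_0W_S+\sum_j\nu(S_j)V(S_j).
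\]
So the numbers $t_j=(V(S)-V(S_j))/W_S$ satisfy
$\sum\nu(S_j)t_j\ge c_0/2$. Let $\alpha|S|$ be the total area of the $S_j$
with $t_j\ge c_0/4$. By \eqref{tail},
\[
\frac{c_0}4\le8\int_0^\infty\min(\alpha,Ct^{-p})\,dt\le C\alpha^{1-1/p}.
\]
Hence a fixed fraction of $S$ is covered by finitely many proper dyadic
subsquares $S'$ with $V(S')\le V(S)-c_0W_S/4$.

Attach to each square the concentric disk whose radius is ten times its side.
The disks of the squares $S'$ lie in $\frac35$ times the disk of $S$. By the
Vitali lemma a disjoint subfamily of them still has a fixed fraction of the
area. Iterating from a small square, we get a thick tree. Along a branch the
numbers $c_0W_S/4$ are bounded by the successive decrements of $V$. By
doubling, the cost is finite.
\end{proof}

Below, $\langle\cdot,\cdot\rangle$ is the Euclidean inner product, and a
{\bf homothety} is a map $\lambda z+b$ with $\lambda>0$.

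\begin{lemma}\label{mono}
Let $E\subset\overline{B(0,1)}$ be compact and $0<a\le|E|/30$. There is a
$9$-Lipschitz map $F:\C\to\C$ such that
\[
\langle F(z)-F(z'),z-z'\rangle\ge0\quad\text{for all }z,z',\qquad
F(E)\supset B(0,a),
\]
and for $|z|\ge3$ the segment $[F(z),z]$ avoids $B(0,1)$.
\end{lemma}

\begin{proof}
Let $u(z)=\frac1{2\pi}\int_E\log|z-\zeta|$, so that the Laplacian of $u$ is
$\chi_E$. For $|y|<a$ the function $u(z)-\langle y,z\rangle$ is positive on
$|z|=4$ and non-positive at $0$. It is harmonic off $E$, so its minimum over
$|z|\le4$ is attained at some point $x=x(y)\in E$. Let $u_y\ge0$ be this
function minus its minimum. For $r\le1$ the mean of $u_y$ over $B(x,2r)$ is at
most $r^2/2$. By subharmonicity,
\[
u_y(z)\le2|z-x|^2\qquad\text{for }|z-x|\le1 .
\]

Let $x'=x(y')$. The affine function $l=u_y-u_{y'}$ has gradient $y'-y$. Also
$l(x)\le0$, and $l(z)\ge-2|z-x'|^2$ for $|z-x'|\le1$. Taking $z=x'-(y'-y)/4$
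we find $l(x')\ge|y'-y|^2/8$. Hence
\[
\langle y'-y,x'-x\rangle\ge|y'-y|^2/8 .
\]
This says that $x(y)\mapsto x(y)-y/4$ is well defined and $1$-Lipschitz.
Extend it to a $1$-Lipschitz map $N$ of $\C$ by Kirszbraun's theorem, and put
\[
F(z)=4\big(z-N(z)\big)+(|z|-1)_+\,z/|z| .
\]
Both terms are monotone, and $F(x(y))=y$. For $|z|\ge3$, both $F(z)$ and $z$
have inner product at least $(|z|-1)^2\ge|z-x(0)|$ with $z-x(0)$. This gives
the last assertion.
\end{proof}

Call a Lipschitz map $G$ on a disk $\Delta$ of radius $r$ {\bf $L$-regular}
if there are between one and nine closed squares in $\frac12\Delta$, its
{\bf windows}, and a number $\lambda>0$, its {\bf ratio}, such that:
\begin{itemize}
\item the sides of the windows and their mutual distances are at least $r/L$;
\item on each window $G$ is a homothety of ratio $\lambda$;
\item $|DG|\le L\lambda$ a.e.\ in $\Delta$, and $J_G=0$ a.e.\ in $\Delta$
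outside the windows.
\end{itemize}
Its {\bf mass} is $m(\Delta)=\int_\Delta J_G\ge\lambda^2r^2/L^2$.

We shall twice use the following elementary fact. Take two configurations of
equally many labelled disjoint squares in a disk or square of unit size.
Suppose that their number is bounded above, and that in each configuration the
sides, the mutual distances and the distances to the boundary are bounded
below. Then there is a bi-Lipschitz homeomorphism, equal to the identity on
the boundary, which maps each square of the first configuration homothetically
onto its partner. Its constant depends only on these bounds. To construct it,
shrink the squares, slide them one at a time along paths avoiding the others,
and enlarge them.

\begin{lemma}\label{windows}
For every $c_1>0$ there are $L$ and $\delta_1>0$ with the following property.
Let $\Delta_j\subset B(0,1)$ be finitely many disjoint disks with radii
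$r_j\le\delta_1$ and total area at least $c_1$. Then there is an $L$-Lipschitz
self-map $H$ of $R=[-4,4]^2$, equal to the identity on $\partial R$, which is
$L$-regular on some of the $\Delta_j$, with total mass $|R|$, and has $J_H=0$
a.e.\ outside these disks.
\end{lemma}

\begin{proof}
Let $C_j$ be the closure of $\frac14\Delta_j$. Apply Lemma \ref{mono} with
$E=\bigcup C_j$ and $a=c_1/480$. Then the sets $F(C_j)$ cover
$T_0=[-a/2,a/2]^2$. Put $\delta_1=a/10$, and let $\rho_j$ be the number of the
form $a2^{-k}$ in $(5r_j,10r_j]$. Thus $\operatorname{diam}F(C_j)<\rho_j$.

{\it Step 1: a tiling of $T_0$.}
Order the disks by decreasing radius, and go through them in turn. Select $j$
if there is $x_j\in C_j$ such that $y_j=F(x_j)$ lies in $T_0$ but in none of
the blocks chosen earlier. In that case take a closed dyadic subsquare of
$T_0$ of side $\rho_j$ containing $y_j$, and let the {\bf block} $A_j$ be its
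triple. The {\bf tiles} of $j$ are those of the nine squares of $A_j$ which
lie in $T_0$ and in no earlier block. The central square is a tile. Since
$A_j\supset F(C_j)$, the tiles of the selected indices cover $T_0$, and their
interiors are disjoint. From now on we use only selected indices.

For $i<j$ we have $y_j\notin A_i$, so
\begin{equation}\label{sep}
|y_i-y_j|\ge\max(\rho_i,\rho_j).
\end{equation}
Let $\Omega_j$ be the interior of $\frac56A_j$. If $i<j$ and $\Omega_j$ meets
$\Omega_i$, then $\Omega_j$ crosses $A_i\setminus\Omega_i$, whence
$\rho_j\ge\rho_i/10$. Together with \eqref{sep}, this shows that each
$\Omega_j$ meets a bounded number of the others, all of comparable size.

{\it Step 2: making $F$ a translation near $x_j$.}
Put $s_j=\rho_j/5$. The closed disks of radius $2s_j$ about the $y_j$ are
disjoint. Let $v_j(z)$ be the point of $\overline{B(0,s_j/9)}$ nearest to
$z-x_j$. On the set where $|F-y_j|\le2s_j$ put
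\[
F_1=y_j+(1-\theta)(F-y_j)+\theta v_j,\qquad
\theta=\min\big(1,\,2-|F-y_j|/s_j\big).
\]
These sets lie in $|z|<3$. Elsewhere in $|z|\le3$ put $F_1=F$. In
$3\le|z|\le4$ interpolate linearly between $F(z)$ and $z$, and put $F_1(z)=z$
for $|z|\ge4$. The map $F_1$ is Lipschitz with an absolute constant.

On $B(x_j,s_j/9)$ we have $F_1(z)=y_j+z-x_j$. At the other points where
$|F-y_j|\le2s_j$, we have $|v_j|=s_j/9$ and
$\langle F-y_j,v_j\rangle\ge0$, and also $|F-y_j|\ge s_j$ unless $\theta=1$.
So at these points $s_j/13\le|F_1-y_j|\le2s_j$. It follows that
\begin{equation}\label{pre}
F_1^{-1}\big(B(y_j,\rho_j/65)\big)=B(x_j,\rho_j/65)\subset\tfrac12\Delta_j ,
\end{equation}
and $F_1$ is a translation on this disk.

{\it Step 3: collapsing onto the edges of the tiles.}
Let $b_T$ be the center of a tile $T$ of $j$. By the bounded overlap in Step 1
we can successively choose points $a_T\in B(y_j,\rho_j/100)$ so that any two
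of all the points $a_T,b_T$, with indices $i$ and $j$, are at distance at
least $10\kappa\max(\rho_i,\rho_j)$. Here $\kappa\in(0,10^{-3})$ is absolute.
Surround each point of index $j$ by the concentric square of side
$\kappa\rho_j$. These small squares lie well inside $\Omega_j$.

By sliding inside $\Omega_j$ we get a uniformly bi-Lipschitz map $\Psi_j$,
equal to the identity outside $\Omega_j$, which translates the small square at
$a_T$ to the one at $b_T$ for each tile $T$ of $j$, and fixes all small
squares with other indices. Divide the indices into a bounded number of
classes, in each of which the $\Omega_j$ are disjoint, and compose the
$\Psi_j$ class by class. The resulting map $\Psi$ is bi-Lipschitz with an
absolute constant and performs all these translations.

On each tile $T$, let $P$ map the small square at $b_T$ homothetically onto
$T$ and project the rest of $T$ radially from $b_T$ onto $\partial T$. Outside
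$T_0$ let $P$ be the radial projection onto $\partial T_0$. Put
\[
H=(8/a)\,P\circ\Psi\circ F_1 .
\]
This map is the identity on $\partial R$, and its Lipschitz constant depends
only on $c_1$. Its windows are the preimages under $F_1$ of the small squares
at the points $a_T$. By \eqref{pre} they have the required size and position.
The ratio on each is $8/(a\kappa)\ge1$, and their images tile $R$. The rest of
$R$ is mapped into finitely many segments.
\end{proof}

The point of the next lemma is that $L$ does not increase.

\begin{lemma}\label{refine}
For a thick tree there are $L\ge2$ and $C$, depending only on $c$, with the
following property. If $G$ is $L$-regular with ratio $\lambda$ on a disk
$\Delta$ of the tree, then there is a Lipschitz map $\widetilde G$ on
$\overline\Delta$ with the same boundary values such that:
\begin{itemize}
\item $\widetilde G$ is $L$-regular on some children of $\Delta$, whose masses
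add up to $m(\Delta)$;
\item outside these children, $J_{\widetilde G}=0$ and
$|D\widetilde G|\le C\lambda$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\Delta=B(0,1)$. Take $L\ge2$ and $\delta_1$ from Lemma
\ref{windows} with $c_1=c/2$. Let $\eta=\eta(c)$ be small, and put
$\delta_2=\eta\min(\delta_1,1/4)$.

Suppose that some child $\Delta'$ has radius at least $\delta_2$. Map it
homothetically onto $\Delta$. Map each of the circles interpolating linearly
between $\partial\Delta'$ and $\partial\Delta$ homothetically onto
$\partial\Delta$. This defines a Lipschitz map with constant $O(1/\delta_2)$,
and its composition with $G$ is the required $\widetilde G$.

Otherwise take a grid of side $\eta$, and assign each child to a grid square
containing its center. Call a grid square rich if it receives area at least
$c\eta^2/2$. Each square receives at most $4\eta^2$, and the rich ones
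together receive at least $c\pi/2$. So, for small $\eta$, there are nine rich
squares whose centers $p_i$ are at least $20\eta$ apart. The children assigned
to the $i$-th lie in $B(p_i,\eta)$. Let $R_i$ be the square of side $8\eta$
centered at $p_i$, and keep as many of these as $G$ has windows.

Precompose $G$ with a bi-Lipschitz map of $\Delta$, equal to the identity on
$\partial\Delta$, which takes the $R_i$ homothetically onto the windows. Its
constant depends only on $c$. The new map is a homothety on each $R_i$ and has
zero Jacobian elsewhere. On each $R_i$ precompose it further with the rescaled
map of Lemma \ref{windows}. Since homotheties preserve $L$-regularity, the
result has the required properties.
\end{proof}

\begin{proposition}\label{two}
Let a majorant $Q$ satisfy \eqref{L}, and suppose that there is a thick tree
of finite cost compactly contained in $D$. Then there is a compactly supported
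$\mu$ with $K_\mu\le Q$ for which \eqref{B} has two inequivalent homeomorphic
solutions, one of them without property (N).
\end{proposition}

\begin{proof}
Let $\e>0$. Take a finite branch whose sum is within $\e$ of the cost. A child
of its last disk is the root of a thick tree of cost at most $\e$, with the
same $c$. We pass to this tree and call its root $\Delta_0$.

{\it Step 1: test maps.}
Let $G_0$ map a square concentric with $\Delta_0$, whose side is half the
radius, homothetically onto $[0,1]^2$. Extend it to be constant on the rays
outside this square. Then $G_0$ is $L$-regular of mass $1$. It maps four arcs
of $\partial\Delta_0$ onto the sides of $[0,1]^2$, and we regard $\Delta_0$ as
a quadrilateral with these arcs as sides.

Repeated use of Lemma \ref{refine} gives Lipschitz maps $G_n=u_n+iv_n$ with
the same boundary values. The map $G_n$ is $L$-regular on certain {\bf active}
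disks of generation $n$, and $G_{n+1}=G_n$ outside them. Outside the windows
of $G_n$, the matrix $DG_n$ has rank at most one. Since mass is additive along
the tree,
\[
\int_{\Delta_0}\frac{|DG_n|^2}Q\le C\sum_{\Delta\text{ active}}m(\Delta)\,(1/Q)_\Delta\le C\e ,
\]
where $C$ depends only on $c$. Fix $\e$ with $C\e<1/25$. Choose
$N_n\to\infty$ so that $Q_n=\min(Q,N_n)$ satisfies
$\int_{\Delta_0}|DG_n|^2/Q_n\le1/25$.

{\it Step 2: two sequences of coefficients.}
For $t=1,2$ define $\mu_n^t$ as follows. On the windows of $G_n$ it is the
coefficient of the map $x+iy\mapsto tx+iy$. Where $DG_n$ has rank one, it has
dilatation $Q_n$, and its direction of maximal stretching is orthogonal to the
kernel of $DG_n$. Elsewhere in $\C$ it is $0$. Since $|E_n|\to0$, both
sequences converge a.e.\ to the same coefficient $\mu$, and $K_\mu\le Q$.

Let $f_n^t=z+O(1/z)$ be the quasiconformal map of $\C$ with coefficient
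$\mu_n^t$. Its dilatation is at most $2Q$ in $D$, and it is conformal outside
$\overline{\Delta_0}$. We apply the usual compactness argument, cf.\
\cite{Le}, \cite{RSY1}. The maps and their inverses are locally uniformly
bounded. The image of a ring $r_1<|\zeta-z|<r_2$ has modulus at least
$\int_{r_1}^{r_2}dr/(2rq_z(r))$, so the maps are equicontinuous by \eqref{L}.
The inverses are homeomorphisms with locally bounded Dirichlet integrals, so
they are equicontinuous too. The derivatives are locally equi-integrable,
since $(\int_E|Df_n^t|)^2\le2Q(E)\,|f_n^t(E)|$. Hence a subsequence converges
locally uniformly, and weakly in $W^{1,1}_\loc$, to a homeomorphism $f^t$
which solves \eqref{B}.

{\it Step 3: the limits are inequivalent.}
If $f$ is quasiconformal with dilatation $K$, then the Dirichlet integral of
$u\circ f^{-1}$ over $f(\Delta_0)$ is
\[
\mathcal E(u)=\int_{\Delta_0}\big(K^{-1}(\partial_1u)^2+K(\partial_2u)^2\big),
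\]
where $\partial_1$ and $\partial_2$ are the derivatives in the directions of
maximal and minimal stretching. For $f=f_n^t$, Step 1 gives
\[
\mathcal E(u_n)\le\frac1t+\frac1{25},\qquad \mathcal E(v_n)\le t+\frac1{25}.
\]
Let $\varphi_n^t$ map the quadrilateral $f_n^t(\Delta_0)$ conformally onto
$(0,1)\times(0,m_n^t)$, the sides $u_n=0$ and $u_n=1$ going to the left and
right sides. By Dirichlet's principle, $m_n^t\le\mathcal E(u_n)$ and
$1/m_n^t\le\mathcal E(v_n)$. Therefore
\[
m_n^1\ge\frac{25}{26},\qquad m_n^2\le\frac{27}{50}.
\]
By Rad\'o's convergence theorem, the moduli $m_n^t$ and the maps $\varphi_n^t$
converge to those of $f^t(\Delta_0)$. So $f^1(\Delta_0)$ and $f^2(\Delta_0)$
have different moduli, and $f^1$, $f^2$ are inequivalent.

{\it Step 4: failure of (N).}
Let $t=1$ and $F_n=\varphi_n^1\circ f_n^1$. The function
$\operatorname{Re}F_n$ is the minimizer in Dirichlet's principle, so
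\[
\mathcal E(u_n-\operatorname{Re}F_n)=\mathcal E(u_n)-m_n^1\le2/25 .
\]
The energy of $u_n$ on the windows is $1$, and the energy of
$\operatorname{Re}F_n$ on a set is the area of its image. Hence
$|F_n(E_k)|\ge(1-\sqrt{2/25})^2>1/2$ for $n\ge k\ge1$. The sets $E_k$ are
compact, so the bound $1/2$ passes to the locally uniform limit of $F_n$, and
then to the intersection over $k$. Thus $f^1$ maps the null set $\bigcap E_k$
onto a set of positive area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Lemma \ref{A2} shows that (c) implies (d). Theorem \ref{suff} shows that (d)
implies (a) and (b). Suppose that (c) fails. If \eqref{L} holds, then Lemma
\ref{tree} and Proposition \ref{two} refute both (a) and (b).

If \eqref{L} fails at a point, say at $0$, then Lemmas \ref{point}(i) and
\ref{A2} give $\int_B|z|^{-2}Q^{-1}<\infty$ for a small disk $B$ about $0$.
Put
\[
\mu=-\frac z{\bar z}\,\frac{Q-1}{Q+1}\,\chi_B ,
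\]
so that the direction of maximal stretching is tangent to the circles about
$0$. Suppose that $f$ is a homeomorphic solution. By the properties of
$f^{-1}$ recalled in Section 1 and a change of variables,
\[
\int_{f(B)}|\nabla\arg f^{-1}|^2\le\int_B\frac{dx\,dy}{|z|^2Q}<\infty .
\]
But $\arg f^{-1}$ increases by $2\pi$ along every small circle about $f(0)$,
which makes the left side infinite. So there is no homeomorphic solution, and
(a) and (b) fail again.
\end{proof}

\begin{theorem}\label{ex}
Let $\omega(r)\to\infty$ as $r\to0$, and let $\Phi:[0,\infty)\to[1,\infty)$ be
a non-decreasing convex function for which \eqref{Phi} fails. There is a
compactly supported $\mu$ in $\C$ such that
\begin{itemize}
\item[(i)] $Q=K_\mu$ satisfies Lehto's condition \eqref{L} at every point, and
$\Phi(K_\mu)\in L^1_\loc$;
\item[(ii)] for all small $r$, the mean of $K_\mu$ over every disk of radius
$r$ is at most $\omega(r)$;
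\item[(iii)] equation \eqref{B} has two inequivalent homeomorphic solutions.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\omega(r)\le\log(1/r)$ for small $r$. Put
\[
t_k=\max\Big(1,\min\big((k+1)^2,\Phi^{-1}((3/2)^k)\big)\Big).
\]
This sequence is non-decreasing, and $\sum1/t_k<\infty$ by the equivalence
quoted in the proof of Corollary \ref{cPhi}.

Take radii $r_{k+1}\le r_k/100$. The children of a disk $B(x,r_k)$ are the
disks of radius $r_{k+1}$ centered at the points of $x+3r_{k+1}\mathbb Z^2$
in $B(x,r_k/2)$. This is a thick tree with an absolute constant $c$. Put
$Q=t_k$ on $E_k\setminus E_{k+1}$ and $Q=1$ outside $E_0$. The cost is at most
$\sum1/t_k$. Also $\Phi(Q)\in L^1_\loc$, since $|E_k|=O(2^{-k})$.

Let $B$ have radius $r\in[r_k,r_{k-1})$. The disks of generation $k$ which
meet $B$ lie in $3B$, so $|B\cap E_{k+j}|\le9\cdot2^{-j}|B|$. Hence
\[
Q_B\le t_k+9\sum_{j\ge0}2^{-j}t_{k+j}\le C(k+1)^2
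\]
with an absolute constant $C$. If the radii decrease fast enough, this is at
most $\omega(r)$. Then \eqref{Ld}, and so \eqref{L}, holds everywhere. Now
apply Proposition \ref{two}.
\end{proof}

\section{Historical comments and concluding remarks}

Condition \eqref{L} goes back to Lehto \cite{Le}. Existence for majorants of
finite mean oscillation was proved in \cite{RSY2}. In \cite{RSY}, which builds
on \cite{GMSV} and \cite{IM}, condition \eqref{Phi} was shown to be necessary
and sufficient for existence under a convex integral constraint. These results
of \cite{Le}, \cite{RSY2} and \cite{RSY} do not assert that arbitrary
homeomorphic solutions are equivalent. Later work under such hypotheses, e.g.\
\cite{GRSY}, singles out the solutions obtained by approximation.

Uniqueness and factorization were proved by David \cite{Da} for exponentially
integrable dilatation, and by Iwaniec and Martin \cite{IM} in subexponential
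cases. General Orlicz conditions are treated in \cite{KKMOZ} and in
\cite[Theorem 20.5.2]{AIM}. Both require smoothness of $\Phi$ and a lower
bound on $t(\log\Phi)'$. The examples in \cite[Section 6]{RSY} show that
\eqref{Phi} does not imply these requirements. Corollary \ref{cPhi} removes
them. Other uniqueness theorems assume a majorant in $W^{1,2}_\loc$ \cite{MM},
a thin totally disconnected singular set \cite{GMSV}, or solutions of class
$W^{1,2}_\loc$ \cite{IS}. The result of \cite{GMSV} also uses $\arg\mu$, and
neither it nor that of \cite{IS} is contained in ours. To our knowledge,
Theorems \ref{suff} and \ref{iff}, Corollary \ref{cFMO} and the failure of
uniqueness under \eqref{L} are new.

Several of the methods are borrowed. Proving absolute continuity on lines by
summing oscillations over a cover follows Heinonen and Koskela \cite{HeK} and
Jones and Smirnov \cite{JS}. Sobolev homeomorphisms which inflate a null
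Cantor set are due to Ponomarev \cite{Po}, and they were adapted to Orlicz
conditions in \cite{KKMOZ}. The regular tree of Theorem \ref{ex} is of this
kind. The additional work in Section 5 is needed because in Theorem \ref{iff}
the tree is dictated by $Q$ and may be very irregular. That a planar set of
positive area has a Lipschitz image with interior points is a theorem of
Preiss, see \cite{ACP}. Our proof of the monotone version, Lemma \ref{mono},
uses the contact set from the Alexandrov--Bakelman--Pucci estimate, cf.\
\cite[Chapter 3]{CC}.

Theorem \ref{ex} is sharp in both of its parameters. If $\omega$ is bounded,
then (ii) implies finite mean oscillation and Corollary \ref{cFMO} gives
uniqueness. If $\Phi$ satisfies \eqref{Phi}, then Corollary \ref{cPhi} does.

Finally, Theorem \ref{iff} is a criterion for the whole class $K_\mu\le Q$,
and not for an individual coefficient. For majorants outside $A_2$ we have
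proved the sufficiency of \eqref{U} and the obstruction in Proposition
\ref{two}. We do not claim that \eqref{U} is necessary for them.

\end{document}
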